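\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\Norm{\mathrm{N}}
\def\Log{\operatorname{Log}}
\def\rme{\mathrm{e}}
\def\rmi{\mathrm{i}}
\def\bz{\mathbf{z}}
\def\bv{\mathbf{v}}
\def\bw{\mathbf{w}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cS{\mathcal{S}}

\begin{document}

\title[Optimal exponents for twisted Thue inequalities]{Optimal exponents for the Thue inequalities twisted by units of the simplest cubic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levesque and Waldschmidt twisted the forms $X^3-(n-1)X^2Y-(n+2)XY^2-Y^3$ of Thomas by units, and bounded the solutions of the resulting Thue inequalities $|F(x,y)|\le m$ when the unit is a power of a root. We obtain the best possible exponents, uniformly in $n$ and in the unit. For every $\eta>0$, once $n$ exceeds an effectively computable function of $\eta$, every nontrivial solution for every twist satisfies $\max\{n,|x|,|y|\}\le m^{1+\eta}$. We also find the optimal exponent for the height of the unit. For the finitely many remaining $n$, the same bounds hold up to an ineffective constant.
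\end{abstract}

\maketitle

\noindent{\tt Key words:} Simplest cubic fields, families of Thue inequalities, Subspace Theorem, continued fractions.

\smallskip
\noindent{\tt AMS Classification:} Primary: 11D59. Secondary: 11D61, 11J68, 11J87.

\section{Introduction}

The simplest cubic fields of D.~Shanks are defined by the forms
$$
F_n(X,Y)=X^3-(n-1)X^2Y-(n+2)XY^2-Y^3 .
$$
The equation $F_n(x,y)=\pm1$ was solved for large $n$ by E.~Thomas \cite{T} in 1990, and for the other $n$ by M.~Mignotte \cite{M} in 1993. We write the roots of $F_n(X,1)$ as
$$
\lambda_0>0,\qquad \lambda_1=-\frac1{\lambda_0+1},\qquad \lambda_2=-1-\frac1{\lambda_0}.
$$
For $(s,t)\in\Z^2\setminus\{(0,0)\}$, put $\eps_0=\lambda_0^s\lambda_1^t$, $\eps_1=\lambda_1^s\lambda_2^t$, $\eps_2=\lambda_2^s\lambda_0^t$ and
$$
F_{n,s,t}(X,Y)=\prod_{i=0}^2(X-\eps_iY)=X^3-TX^2Y+T'XY^2-Y^3,
\qquad F_{n,a}=F_{n,a,0}.
$$

These forms were introduced in 2015 by C.~Levesque and M.~Waldschmidt \cite{LW}. Their main theorem concerns the inequality $0<|F_{n,a}(x,y)|\le m$. For $n\ge3$ and $a\ge1$ it gives in particular, with effective constants,
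\begin{gather}
\log\max\{|x|,|y|\}\ll(\log m+a\log n)(\log n)^2\log\log n,\label{eq:LW1}\\
a\ll(\log m+\log n)(\log n)\log\log n\qquad\text{if }|y|\ge2\sqrt[3]m .\label{eq:LW2}
\end{gather}
It bounds $n$ only when $m=1$. For the inequality $0<|F_{n,s,t}(x,y)|\le m$ they conjectured that
\begin{equation}\label{eq:conj}
\max\{\log|n|,|s|,|t|,\log|x|,\log|y|\}\ll1+\log m .
\end{equation}

We determine the optimal exponents in this problem. Since $F_{-n-1,s,t}=F_{n,t-s,t}$, we assume throughout that $n\ge0$. We call a pair $(x,y)\in\Z^2$ \emph{trivial} if $xy=0$, or if $x=-y$ and $\eps_0$ is one of the six units $\lambda_i^{\pm1}$. For such a pair $|F_{n,s,t}(x,y)|=\max\{|x|,|y|\}^3$ for all $n$, so trivial pairs have to be excluded from \eqref{eq:conj}. For $xy\ne0$ we put
$$
M=\prod_{i=0}^2\max\{1,|\eps_i|\},\qquad
\Phi=\frac1{|xy|}\prod_{i=0}^2\max\{|x|,|\eps_iy|\}.
$$
Thus $M$ is the Mahler measure of the form. For $F_{n,a}$ it equals $(\lambda_0+1)^{|a|}$.

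\begin{theorem}\label{thm:main}
Let $0<\eta<1$. There exist an effectively computable constant $\kappa_1$ and a constant $\kappa_2>0$, depending only on $\eta$, with the following property. Put $c_n=1$ for $n\ge\kappa_1$ and $c_n=\kappa_2$ for $0\le n<\kappa_1$. Let $(s,t)\neq(0,0)$ and let $(x,y)$ be a nontrivial pair.

{\rm (i)} We have
$$
|F_{n,s,t}(x,y)|\ge c_n\max\{n,|x|,|y|\}^{1-\eta}.
$$

{\rm (ii)} When $(s,t)=(a,0)$, we have
$$
|F_{n,a}(x,y)|\ge c_n\bigl((\lambda_0+1)^{|a|-1}\min\{|x|,|y|\}\bigr)^{1-\eta}.
$$

{\rm (iii)} When $\max\{|s|,|t|\}\ge\kappa_1$, we have
$$
|F_{n,s,t}(x,y)|\ge c_n\bigl(M\min\{|x|,|y|\}\bigr)^{1-\eta}.
$$

{\rm (iv)} When $x\ne Ty$ and $y\ne T'x$, we have
$$
|F_{n,s,t}(x,y)|\ge c_n(n+2)^{-\kappa_1}\Phi^{1-\eta}.
$$
\end{theorem}

Part (i) is a Roth theorem that is uniform over the whole three-parameter family. We shall see in \S\ref{sec:sharp} that none of the four parts holds with an exponent greater than $1$. In terms of Thue inequalities, the result reads as follows.

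\begin{corollary}\label{cor:main}
For every $\eta>0$ there is a constant $\kappa_3$, depending only on $\eta$, such that every nontrivial solution of $|F_{n,s,t}(x,y)|\le m$ satisfies
$$
\log\max\{n,|x|,|y|\}\le(1+\eta)\log m+\kappa_3,\qquad
\max\{|s|,|t|\}\le\frac{2\log m}{\log(\lambda_0+1)}+\kappa_3,
$$
and, when $(s,t)=(a,0)$,
$$
(|a|-1)\log(\lambda_0+1)\le(1+\eta)\log m+\kappa_3 .
$$
If $n$ exceeds an effectively computable function of $\eta$, then $\kappa_3$ may be omitted from the first and the last inequality, and is effectively computable in the second.
\end{corollary}

So the dependence on $n$ and $a$ disappears from \eqref{eq:LW1}, and \eqref{eq:LW2} is replaced by a bound that decreases with $n$. The conjecture \eqref{eq:conj} follows for nontrivial pairs.

The theorem has two limitations. First, $\kappa_2$ is not effective, so for $n<\kappa_1$ our result does not supersede the effective bounds of \cite{LW}. An effective $\kappa_2$ would give an effective Roth theorem for $2\cos(2\pi/7)$. Second, we do not know whether the exponent of $n+2$ in (iv) can be taken independent of $\eta$.

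The proof uses no linear forms in logarithms. In \S\ref{sec:subspace} we establish an effective substitute for the Subspace Theorem over $\Q(\lambda_0)$. We apply it in \S\S\ref{sec:poly}--\ref{sec:proof34} to the products of $x$ and $y$ by many monomials in the $\eps_i$. This proves the theorem up to a bounded power of $n$. To remove that power from (i) and (ii), we need exact information on the continued fraction of $\eps_0$, viewed as a Laurent series in $1/n$. It is obtained in \S\ref{sec:cf} by contour integration.

\section{Earlier results}

For $a=1$, M.~Mignotte, A.~Peth\H{o} and F.~Lemmermeyer \cite{MPL} proved that $\log|y|\ll(\log n)(\log n+\log m)$ for $n\ge2$. By the hypergeometric method, G.~Lettl, A.~Peth\H{o} and P.~Voutier \cite{LPV} obtained effective irrationality exponents for the $\lambda_i$ which tend to $2$ as $n\to\infty$. For the untwisted forms and large $n$, the exponent in (i) is therefore due to them.

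For fixed $n$, effective bounds for the family $F_{n,a}$ are a case of \cite{LW2}. The equation $F_{n,a}(x,y)=\pm1$ has been solved completely by T.~Hilgart, C.~Premstaller and V.~Ziegler \cite{HPZ}. Hilgart and Ziegler treated the equation $F_{n,s,t}(x,y)=\pm1$ with $|y|\ge2$ in two ranges. In \cite{HZ1} they assume that $|2s-t|$, $|2t-s|$ and $|s+t|$ are all comparable to $\max\{|s|,|t|\}$, and in \cite{HZ2} that $\max\{|s|,|t|\}\le n^{1/2-\eta}$. The related equation $xu+yv=1$ in units $u,v$ of cyclic cubic fields is studied by J.~Lu \cite{Lu}, who obtains effective finiteness when one coefficient, or the difference of the two, is fixed.

Two other results are close to ours. F.~Amoroso, D.~Masser and U.~Zannier \cite[Theorem 1.4]{AMZ2} consider a fixed pencil of complex cubic forms having a nonconstant functional unit. For large values $n$ of the parameter they prove the effective bound $\max\{|x|,|y|\}\le n^Cm^{1+\eta}$, with constants depending on $\eta$ and on the pencil. Here each $(s,t)$ defines a totally real pencil, and the main difficulty is uniformity in $(s,t)$. For fixed $n$, a theorem of P.~Corvaja and U.~Zannier \cite{CZ1} gives $|x-\eps_0y|\gg M^{-\eta}|y|^{-3-\eta}$ when $|\eps_0y|>1$, apart from exceptions of Pisot type. Proposition \ref{prop:roth} below lowers the exponent $3$ to the optimal value $1$.

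Several of our tools are borrowed. The proof of Proposition \ref{prop:thue} follows Thue's method, with the relation $(\lambda_0+1)-\lambda_0=1$ playing the part of the first good approximation; compare \cite{Bo} and \cite{AMZ1}. Lemma \ref{lem:units} adapts the argument of J.-H.~Evertse \cite{E} for sums of units, and Lemma \ref{lem:gcd} adapts the bounds for greatest common divisors in \cite{CZ2,Le}. Multiplying by monomials in the target is a device of N.~Steinmetz \cite{S}, brought into number theory by P.~Vojta \cite{V}. For orthogonality with respect to a complex weight whose argument has bounded variation, see \cite{BKT}.

\section{A remark on the exponents}\label{sec:sharp}

\begin{lemma}\label{lem:sharp}
If $xy\ne0$ and $|y(x-\eps_iy)|\le1$ for some $i$, then $|F_{n,s,t}(x,y)|\le4\Phi$.
\end{lemma}

\begin{proof}
We have $|x-\eps_iy|\le\max\{|x|,|\eps_iy|\}/|xy|$, and $|x-\eps_jy|\le2\max\{|x|,|\eps_jy|\}$ for $j\ne i$.
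\end{proof}

The lemma applies to the convergents $x/y$ of $\eps_i$, along which $|x|$, $|y|$ and $\Phi$ have the same order of magnitude. Hence $1-\eta$ cannot be replaced by a number greater than $1$ in any part of Theorem \ref{thm:main}. The exponents of $n$ and of $M$ are also optimal on their own, since
$$
F_n(1,1)=-(2n+1),\qquad |F_{n,s,t}(1,1)|\le8M .
$$
For fixed $a\ge2$ and $n\to\infty$ we have $|F_{n,a}((-1)^a,1)|\sim an^{a-1}$. So $|a|-1$ is the right exponent in (ii), some hypothesis on $(s,t)$ is needed in (iii), and some power of $n$ is needed in (iv).

The exceptions in (iv) are necessary as well. Fix $s\ge1$, take $t=-s$ and let $n\to\infty$. Then $|T|\sim n^{2s}$ and $T'=O(n^s)$. For $(x,y)=(T,1)$ we find $F_{n,s,t}(x,y)=TT'-1=O(n^{3s})$, whereas $\Phi\ge T^2\sim n^{4s}$.

\section{Notation and conventions}\label{sec:notation}

Let $K=\Q(\lambda_0)\subset\R$, with ring of integers $\Z_K$ and norm $\Norm$. Let $\sigma$ be the automorphism of $K$ with $\sigma\lambda_i=\lambda_{i+1}$; such indices are read modulo $3$. For $\alpha\in K$ put $|\alpha|_i=|\sigma^i\alpha|$. The \emph{size} of $\alpha$ is $\max_i|\alpha|_i$. The size of a vector or of a polynomial is the largest size of its coordinates or coefficients.

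For a unit $\mu$, the vector $\Log\mu=(\log|\mu|_i)_{0\le i\le2}$ lies in the plane
$$
\Pi=\{\bv\in\R^3:\ v_0+v_1+v_2=0\}.
$$
We put $M(\mu)=\prod_i\max\{1,|\mu|_i\}$, so that $\log M(\mu)=\|\Log\mu\|_\infty$. We have $M=M(\eps_0)$ and $M(\lambda_0)=\lambda_0+1$. The formula $(\sigma\bv)_i=v_{i+1}$ defines a rotation of order $3$ of $\Pi$, and $\Log(\sigma\mu)=\sigma\Log\mu$. On $\Pi$ the Euclidean norm satisfies $\sqrt{3/2}\,\|\bv\|_\infty\le\|\bv\|\le\sqrt2\,\|\bv\|_\infty$. Therefore, for $\mu'=\mu^a(\sigma\mu)^b$,
\begin{equation}\label{eq:lattice}
\|\Log\mu'\|=\sqrt{a^2-ab+b^2}\,\|\Log\mu\|,\qquad
M(\mu')\ge M(\mu)^{\frac34\max\{|a|,|b|\}} .
\end{equation}
In particular,
\begin{equation}\label{eq:Mst}
M\ge(\lambda_0+1)^{\frac34\max\{|s|,|t|\}}.
\end{equation}
It follows that $\eps_0^2\notin\Q$, so that $|\eps_0|$, $|\eps_1|$, $|\eps_2|$ and $1$ are distinct.

From now on $xy\ne0$, and we write $F$ for $F_{n,s,t}(x,y)$. Put
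$$
\Psi=\max\bigl\{|x|,\ |y|,\ M\min\{|x|,|y|\}\bigr\}.
$$
The number $\Phi$ is the largest of $x^2/|y|$, $y^2/|x|$, the $|\eps_ix|$ and the $|y/\eps_i|$. Hence
\begin{equation}\label{eq:PsiPhi}
\Psi\le\Phi\le\Psi^2 .
\end{equation}

From Lemma \ref{lem:subspace} to Proposition \ref{prop:B}, we treat two settings at once.

\smallskip
\noindent\emph{Variable $n$.} Here $n\ge3$ and $B=n\Psi^{1/\log n}$. All constants are effectively computable and independent of $n$.

\smallskip
\noindent\emph{Fixed $n$.} Here $n\ge0$ is fixed and $B=2$. The constants may depend on $n$ and need not be effective.

\smallskip
In both settings a constant, including one implied by $O(\cdot)$, may depend on the constants occurring in the hypotheses, but never on $s,t,x,y$.

An element of $K$ is \emph{small} if its absolute logarithmic height is $O(\log B)$. A bounded number of field operations on small numbers gives a small number. A small number has a denominator at most $B^{O(1)}$. If it is nonzero, its three absolute values lie between $B^{-O(1)}$ and $B^{O(1)}$. A linear form or a Laurent polynomial is small if its coefficients are small and its exponents are bounded. Finally, ``$M$ is \emph{large}'' means that $M\ge B^\kappa$ for a sufficiently large constant $\kappa$. If $M$ is not large, then the $\eps_i$ are small.

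\section{An effective substitute for the Subspace Theorem}\label{sec:subspace}

\begin{proposition}\label{prop:thue}
Let $N\ge2$ and $0<\delta<1$. There is an effectively computable constant $\kappa_4=\kappa_4(N,\delta)$ with the following property. Let $n\ge3$, $Z\ge1$ and $A\ge\max\{n,Z^{1/\log n}\}$. For each $i\in\{0,1,2\}$, let $L_{i1},\dots,L_{iN}$ be linearly independent linear forms in $X_1,\dots,X_N$, with coefficients in $\Z_K$ and of size at most $A$. Let $\bz\in\Z_K^N$ have size at most $Z$, and suppose that
$$
\prod_{i=0}^2\prod_{j=1}^N|L_{ij}(\bz)|_i\le Z^{-\delta}.
$$
Then $\bz$ is a zero of a nonzero linear form with coefficients in $\Z_K$ and of size at most $A^{\kappa_4}$.
\end{proposition}

\begin{proof}
In this proof the implied constants depend only on $N$ and $\delta$. The form $z_2X_1-z_1X_2$, or $X_1$ if $z_1=0$, vanishes at $\bz$. So we may assume that $Z\ge A^{\kappa_4}$. We may also assume that no $L_{ij}(\bz)$ is zero. Put $\tau=\log Z/\log n$; then $\kappa_4\le\tau\le\log A$.

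Each $L_{ij}(\bz)$ is a nonzero algebraic integer of size at most $Z^2$, hence $Z^{-4}\le|L_{ij}(\bz)|_i\le Z^2$. Let $e_{ij}$ be the least integer such that
\begin{equation}\label{eq:eij}
|L_{ij}(\bz)|_i\le n^{e_{ij}}Z^{-4},
\end{equation}
and let $D$ be the integer part of $(12-\delta/(2N))\tau$. We have $0\le e_{ij}\le6\tau+1\le D$ and $\sum e_{ij}\le12N\tau-\delta\tau+3N$. Consequently, if $\kappa_4$ is large enough,
\begin{equation}\label{eq:excess}
N(D+1)-\sum_{i,j}e_{ij}\ge\delta\tau/4 .
\end{equation}
Note also that $2^D\le A^{12}$.

\emph{The auxiliary polynomial.} We look for $R_1,\dots,R_N\in\Z[\lambda_0][\zeta]$, of degree at most $D$ in the variable $\zeta$ and not all zero. For each $i$, define $R_{ij}\in K[\zeta]$ by
$$
R(\zeta,\mathbf X):=\sum_{j=1}^NR_j(\zeta)X_j=\sum_{j=1}^NR_{ij}(\zeta)L_{ij}(\mathbf X).
$$
We require, for all $j$,
\begin{equation}\label{eq:vanish}
\deg R_{0j}\le D-e_{0j},\qquad \zeta^{e_{1j}}\mid R_{1j},\qquad(\zeta+1)^{e_{2j}}\mid R_{2j}.
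\end{equation}
After multiplication by the determinants of the three systems of forms, these are $\sum e_{ij}$ linear equations with coefficients in $\Z_K$ of size at most $A^{O(1)}$. Write the unknown coefficients in the basis $1,\lambda_0,\lambda_0^2$, multiply each equation by $1,\lambda_0,\lambda_0^2$, and take traces. We get $3\sum e_{ij}$ equations over $\Z$ in $3N(D+1)$ unknowns, with coefficients at most $A^{O(1)}$. By \eqref{eq:excess}, the exponent in Siegel's lemma \cite[\S2.9]{BG} is at most $48N/\delta$. So there is a solution for which all the $R_j$, and hence all the $R_{ij}$, have size at most $A^{O(1)}$.

Put $f(\zeta)=R(\zeta,\bz)\in\Z_K[\zeta]$. If $f=0$, then any nonzero coefficient of $R$, viewed as a polynomial in $\zeta$, is a linear form of the required kind. Suppose that $f\ne0$, and let $\nu$ be its order of vanishing at $\lambda_0$.

\emph{A bound for $\nu$.} Choose among the $R_j$ a basis of their span over $K$, and let $W\in\Z_K[\zeta]$ be its Wronskian. It is nonzero, of degree at most $ND$ and of size at most $A^{O(1)}$. Since $f$ belongs to the span, $W$ vanishes at $\lambda_0$ to order at least $\nu-N$. The product of the three conjugates of $W$ is then a polynomial in $\Z[\zeta]$ whose Mahler measure lies between $\lambda_0^{\nu-N}$ and $A^{O(1)}$. As $\lambda_0>n$, we obtain $n^\nu\le A^{O(1)}$.

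\emph{Conclusion.} The number $\theta=f^{(\nu)}(\lambda_0)/\nu!$ is a nonzero algebraic integer, and
$$
|\theta|_i\le\sum_{j=1}^N|L_{ij}(\bz)|_i\cdot\frac{|(\sigma^iR_{ij})^{(\nu)}(\lambda_i)|}{\nu!}.
$$
We have $\lambda_0\le2n$, $|\lambda_1|\le1/n$ and $|\lambda_2+1|\le1/n$. By \eqref{eq:vanish}, the last factor is therefore at most $A^{O(1)}n^{D-e_{0j}}$ for $i=0$, and at most $A^{O(1)}n^{\nu-e_{ij}}$ for $i=1,2$. With \eqref{eq:eij} this gives
$$
1\le|\Norm(\theta)|\le A^{O(1)}n^{D+2\nu}Z^{-12}\le A^{O(1)}Z^{-\delta/(2N)}.
$$
This contradicts $Z\ge A^{\kappa_4}$ when $\kappa_4$ is large enough.
\end{proof}

For fixed $n$ we use Schmidt's Subspace Theorem instead, in the following form \cite[\S7.2]{BG}. \emph{Let $\delta>0$ and, for each $i$, let $L_{i1},\dots,L_{iN}$ be linearly independent linear forms in $N$ variables with coefficients in $K$. Then the nonzero $\bz\in\Z_K^N$ with $\prod_{i,j}|L_{ij}(\bz)|_i\le(\text{size of }\bz)^{-\delta}$ lie in finitely many hyperplanes of $K^N$.}

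With the conventions of \S\ref{sec:notation}, the two results combine into one statement.

\begin{lemma}\label{lem:subspace}
Let $N\ge2$ and $\delta>0$ be constants. For each $i$, let $L_{i1},\dots,L_{iN}$ be linearly independent small linear forms in $N$ variables. Let $\bz\in\Z_K^N$ have size at most $Z$, where $1\le Z\le\Psi^{O(1)}$. If
$$
\prod_{i,j}|L_{ij}(\bz)|_i\le B^{O(1)}Z^{-\delta},
$$
then some nonzero small linear form vanishes at $\bz$.
\end{lemma}

\begin{proof}
We may assume that $\delta<1$ and, after clearing denominators, that the forms have coefficients in $\Z_K$. If the product exceeds $Z^{-\delta/2}$, then $Z\le B^{O(1)}$; so $\bz$ is small and the conclusion is clear. Suppose that the product is at most $Z^{-\delta/2}$. For variable $n$, we apply Proposition \ref{prop:thue}, taking for $A$ a bounded power of $B$. For fixed $n$, there are only finitely many possible systems $(L_{ij})$, and the Subspace Theorem places $\bz$ in one of finitely many fixed hyperplanes.
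\end{proof}

\section{Polynomials in $\eps_0$, $\eps_1$, $\eps_2$}\label{sec:poly}

Let $\Lambda=K[U_0^{\pm1},U_1^{\pm1}]$ and $U_2=(U_0U_1)^{-1}$. For $P\in\Lambda$, we denote by $P(\eps)$ its value at $U_i=\eps_i$. We extend $\sigma$ to $\Lambda$ by $\sigma U_i=U_{i+1}$, so that $(\sigma P)(\eps)=\sigma(P(\eps))$.

\begin{lemma}\label{lem:units}
Let $\delta>0$ be a constant, and let $P\in\Lambda$ be small and nonzero. Let $\mu_1,\dots,\mu_r$ be the values at $\eps$ of the monomials occurring in $P$. If $M$ is large, then $P(\eps)\ne0$ and
$$
M^{-\delta}\le\frac{|P(\eps)|_i}{\max_j|\mu_j|_i}\le M^\delta\qquad(i=0,1,2).
$$
\end{lemma}

\begin{proof}
Write $P(\eps)=\sum_jp_j\mu_j$. We first show, by induction on the bounded integer $r$, that $P(\eps)=0$ implies $M\le B^{O(1)}$. The case $r=1$ does not occur. For $r\ge2$, \eqref{eq:lattice} gives
\begin{equation}\label{eq:twomon}
\prod_i\max\{|\mu_1|_i,|\mu_2|_i\}=M(\mu_1/\mu_2)\ge M^{3/4}.
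\end{equation}
This settles the case $r=2$, in which $\mu_1/\mu_2$ is small. For $r\ge3$, take $\bz=(\mu_1,\dots,\mu_{r-1})$, of size at most $M^{O(1)}$. For each $i$, take the coordinate forms, but replace one for which $|\mu_j|_i$ is largest by $\sum_{j<r}p_jX_j$. The value of this form at $\bz$ is $-p_r\mu_r$. Since the $\mu_j$ are units, \eqref{eq:twomon} shows that the product in Lemma \ref{lem:subspace} is at most $B^{O(1)}M^{-3/4}$. That lemma yields a small relation with fewer than $r$ terms, and the induction hypothesis applies.

The upper bound is clear when $M$ is large, and so is the lower bound when $r=1$. Suppose that $r\ge2$ and that the lower bound fails for some $i$. Take $\bz=(\mu_1,\dots,\mu_r)$ with the coordinate forms. For this $i$ only, replace one for which $|\mu_j|_i$ is largest by $\sum_jp_jX_j$. The product is then less than $M^{-\delta}$. Lemma \ref{lem:subspace} yields a small relation among the $\mu_j$, which we have just excluded.
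\end{proof}

Whether $M$ is large or not, it follows that
\begin{equation}\label{eq:separation}
|\eps_i\pm\eps_j|\ge B^{-O(1)}M^{-\delta}\max\{|\eps_i|,|\eps_j|\}\qquad(i\ne j).
\end{equation}
Indeed, if $M$ is not large, then $\eps_i$, $\eps_j$ and $\eps_i\pm\eps_j$ are small and nonzero.

\begin{lemma}\label{lem:gcd}
Let $\delta>0$ be a constant. Let $P,Q\in\Lambda$ be small, nonzero and coprime, with $P(\eps)x=Q(\eps)y$. If $M$ is large, then $|y|^3\ge M^{-\delta}|\Norm(P(\eps))|$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:units} we can write $y=\gamma P(\eps)$ and $x=\gamma Q(\eps)$ with $\gamma\in K^\times$. Suppose that $|\Norm(\gamma)|<M^{-\delta}$. Then $|y|\le M^{O(1)}$, and by Lemma \ref{lem:units} again the size of $\gamma$ is at most $M^{O(1)}$.

By taking resultants we find nonzero small polynomials $R_0\in K[U_0]$ and $R_1\in K[U_1]$ which are combinations of $P$ and $Q$ with small coefficients in $\Lambda$. (If, up to monomial factors, $P$ and $Q$ do not involve the variable to be eliminated, we use $P$ itself.) There is thus a positive integer $b\le B^{O(1)}$ such that $b\gamma R_0(\eps)$ and $b\gamma R_1(\eps)$ lie in $\Z_K$.

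Put $\rho=\deg R_0\deg R_1$. Choose a constant integer $r\ge2$, greater than both degrees, such that $\delta(r^2-\rho)\ge6r\rho+1$. Let $E$ be the space of polynomials in $K[U_0,U_1]$ of degree less than $r$ in each variable. Let $E'$ be the subspace spanned by those products of $R_0$ or $R_1$ by a monomial of $K[U_0,U_1]$ which lie in $E$. Euclidean division shows that $N=\dim E'\ge r^2-\rho$. Choose a basis $V_1,\dots,V_N$ of $E'$ among these products, and put $z_j=b\gamma V_j(\eps)$. Then $\bz$ lies in $\Z_K^N$ and has size at most $M^{O(1)}$.

For each $i$, order the $r^2$ monomials of $E$ according to the absolute value $|\cdot|_i$ of their values at $\eps$. Gaussian elimination gives independent small linear forms $L_{ij}$ such that the $N$ polynomials $L_{ij}(V_1,\dots,V_N)$ have distinct largest monomials. At most $\rho$ monomials of $E$ do not occur as a largest monomial, and each of them has absolute value at least $M^{-2r}$. The product of the absolute values of all the monomials of $E$, over the three indices $i$, is $1$. Hence
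$$
\prod_{i,j}|L_{ij}(\bz)|_i\le B^{O(1)}|\Norm(\gamma)|^NM^{6r\rho}\le B^{O(1)}M^{-1}.
$$
By Lemma \ref{lem:subspace}, a nonzero small element of $E'$ vanishes at $\eps$. This contradicts Lemma \ref{lem:units}.
\end{proof}

\section{A lower bound for $|x-\eps_0y|$}\label{sec:roth}

We begin with a lemma of plane geometry, which will be applied to supports of polynomials.

\begin{lemma}\label{lem:plane}
Let $\ell\in\Pi$ have distinct coordinates, with $\ell_0>0$. Let $\cP$ and $\cQ$ be nonempty finite subsets of $\Pi$, both stable under $\sigma$, and put $p=\max\{v_0:\bv\in\cP\}$. Suppose that distinct points of $\cP$ are at distance at least $\|\ell\|$, and that $\cQ$ and $\cP+\ell$ have the same points in the half-plane $v_0\ge-p$. Then $\cP=\{0\}$, $\ell_1<0$ and $\ell_2<0$.
\end{lemma}

\begin{proof}
All coordinates of all points of $\cP$ are at most $p$; in particular $p\ge0$. Applying $\sigma^{-j}$ to the hypothesis, we obtain:
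\begin{equation}\label{eq:Hj}
\text{$\cQ$ and $\cP+\sigma^{-j}\ell$ have the same points in the half-plane $v_j\ge-p$.}
\end{equation}
Choose $\bw\in\cP$ with $w_0=p$, so that $w_1+w_2=-p$. Then $\bw+\ell\in\cQ$, and every point of $\cQ$ has $v_0\le p+\ell_0$.

Let $\{j,k\}=\{1,2\}$. The coordinates of $\sigma^{-j}\ell$ of index $0$ and $j$ are $\ell_k$ and $\ell_0$ respectively. If $\ell_k<\ell_0$, then $\bw+\ell-\sigma^{-j}\ell\notin\cP$, and \eqref{eq:Hj} forces $w_j+\ell_j<-p$. If $\ell_k>\ell_0$, then $\bw+\sigma^{-j}\ell\notin\cQ$, and \eqref{eq:Hj} forces $w_j+\ell_0<-p$. In other words,
$$
\ell_k<\ell_0\ \Longrightarrow\ w_k>\ell_j,\qquad\qquad
\ell_k>\ell_0\ \Longrightarrow\ w_k>\ell_0 .
$$
If we had $\ell_k>\ell_0$, then $\ell_j<0$, and these implications would give $w_k>\ell_0>0$ and $w_j>\ell_k>0$. This is impossible, since $w_1+w_2\le0$. So $\ell_0$ is the largest coordinate of $\ell$, and
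\begin{equation}\label{eq:top}
w_1>\ell_2,\qquad w_2>\ell_1 .
\end{equation}
Adding these inequalities gives $p<\ell_0$.

Now choose $j,k$ so that $\ell_j<-\ell_0/2<\ell_k$, and put $\bv=\bw+\sigma^{-j}\ell$. By \eqref{eq:top} we have $v_j>\ell_k+\ell_0=-\ell_j>0$, so $\bv\in\cQ$ by \eqref{eq:Hj}. On the other hand $v_j-\ell_j>-2\ell_j>\ell_0>p$, so $\bv-\ell\notin\cP$. Therefore $v_0=p+\ell_k<-p$, whence $p<\ell_0/4$.

The set $\cP$ lies in the triangle $\max_iv_i\le p$, whose diameter is $3\sqrt2\,p<\sqrt{3/2}\,\ell_0\le\|\ell\|$. So $\cP$ consists of one point, which is fixed by $\sigma$ and is therefore $0$. The last assertions follow from \eqref{eq:top}.
\end{proof}

\begin{proposition}\label{prop:roth}
Let $\delta>0$ be a constant. If $|\eps_0|>1$ and $x\ne Ty$, then
$$
|y(x-\eps_0y)|\ge B^{-O(1)}\Psi^{-\delta}.
$$
\end{proposition}

\begin{proof}
We may assume that
\begin{equation}\label{eq:good}
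|y(x-\eps_0y)|\le\Psi^{-\delta}.
\end{equation}
Note that $|x-\eps_{-i}y|_i=|x-\eps_0y|$ for every $i$. In the first three steps we suppose that $M$ is large, and we deduce that $x=Ty$.

\emph{Step 1: $x/y$ is a small rational function of $\eps$.} Fix an integer $r\ge4/\delta$. Let $U^\alpha$ run over the $N_r=\binom{r+2}2$ monomials of degree $r$ in $U_0,U_1,U_2$ with nonnegative exponents, and $U^\beta$ over the $N_{r+1}$ such monomials of degree $r+1$. Let $\bz$ be the vector with coordinates $x\eps^\alpha$ and $y\eps^\beta$, and call the corresponding variables $X_\alpha$ and $Y_\beta$. The size of $\bz$ is at most $\Psi^{r+2}$. For each $i$, we take all the forms $Y_\beta$, together with the forms $X_\alpha-Y_\beta$ for which $U^\beta=U_{-i}U^\alpha$. They are independent. Since $N_{r+1}/N_r=1+2/(r+1)$, the product in Lemma \ref{lem:subspace} is
$$
\bigl(|x-\eps_0y|\,|y|^{1+2/(r+1)}\bigr)^{3N_r}\le\Psi^{-3N_r\delta/2}.
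$$
Distinct monomials of the same degree are distinct in $\Lambda$. So Lemma \ref{lem:subspace} gives small $P,Q\in\Lambda$, not both zero, with
$$
P(\eps)x=Q(\eps)y .
$$
By Lemma \ref{lem:units}, neither side vanishes. A factor of a small polynomial, normalized to have a coefficient equal to $1$, is small by Gelfond's inequality \cite[\S1.6]{BG}. We may therefore assume that $P$ and $Q$ are coprime.

\emph{Step 2: the Galois action.} Since $x/y$ is rational, the small polynomial $P\,\sigma Q-Q\,\sigma P$ vanishes at $\eps$. By Lemma \ref{lem:units} it is zero. As $P$ and $Q$ are coprime, we get $\sigma P=HP$ and $\sigma Q=HQ$, where $H$ is a unit of $\Lambda$, that is, a constant times a monomial.

For $R\in\Lambda$, let $\cS(R)\subset\Pi$ be the set of the vectors $\Log\mu$, where $\mu$ runs over the values at $\eps$ of the monomials of $R$. Put $\ell=\Log\eps_0$. By \eqref{eq:lattice}, distinct monomials give points at distance at least $\|\ell\|$. The rotation $\sigma$ maps the sets $\cS(P)$ and $\cS(Q)$ onto their translates by one and the same vector. Hence, if $\mathbf o$ is the barycentre of $\cS(P)$, the sets
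$$
\cP=\cS(P)-\mathbf o,\qquad\cQ=\cS(Q)-\mathbf o
$$
are stable under $\sigma$. Define $p$ as in Lemma \ref{lem:plane}. The polynomial $G=Q-U_0P$ is nonzero, because $x\ne\eps_0y$. Let $g$ be the maximum of $v_0$ on $\cS(G)-\mathbf o$.

\emph{Step 3: determination of $Q/P$.} Put $L=(\delta/7)\log M$. Lemma \ref{lem:units} gives
$$
\bigl|\log|P(\eps)|_i-p-o_i\bigr|\le L\quad(i=0,1,2),\qquad\log|G(\eps)|\ge g+o_0-L .
$$
In particular $\log|\Norm(P(\eps))|\ge3p-3L$, and Lemma \ref{lem:gcd} gives $\log|y|\ge p-2L$. Since $y(x-\eps_0y)=y^2G(\eps)/P(\eps)$ and $\Psi\ge M$, we deduce from \eqref{eq:good} that
$$
-7L\ge\log|y(x-\eps_0y)|\ge p+g-6L .
$$
Thus $g<-p$. So all the terms of $Q$ and of $U_0P$ that correspond to points with $v_0\ge-p$ cancel in $G$, and Lemma \ref{lem:plane} applies. It shows that $P$ has a single term, that $p=0$, and that $\ell_1,\ell_2<0$.

After dividing by $P$, we may assume that $P=1$, $\mathbf o=0$ and $\sigma Q=Q$. The polynomial
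$$
R=Q-U_0-U_1-U_2=G-U_1-U_2
$$
is fixed by $\sigma$, and every point of $\cS(R)$ has $v_0<0$. Such a point would then have three negative coordinates, which is impossible in $\Pi$. Hence $R=0$, that is, $x=Ty$.

\emph{Step 4.} As $x\ne Ty$, we have shown that $M\le B^{O(1)}$. The forms $X-\eps_{-i}Y$ and $Y$ are therefore small, and by \eqref{eq:good} we may apply Lemma \ref{lem:subspace} to them with $\bz=(x,y)$. It shows that $x/y$ is small. Then $x/y-\eps_0$ is small and nonzero, and $|y(x-\eps_0y)|\ge B^{-O(1)}$.
\end{proof}

\section{Proof of the third and fourth parts of Theorem \ref{thm:main}}\label{sec:proof34}

Put $\theta_i=|x-\eps_iy|/\max\{|x|,|\eps_iy|\}$, so that $|F|=|xy|\,\Phi\,\theta_0\theta_1\theta_2$. Replacing $\eps_0$ by a conjugate permutes the $\theta_i$. Replacing $(\eps_0,x,y)$ by $(\eps_0^{-1},y,x)$ fixes the $\theta_i$ and exchanges $T$ and $T'$. Neither operation changes $|F|$, $M$, $\Phi$, $\Psi$, or the triviality of the pair. We may thus assume that
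\begin{equation}\label{eq:normal}
\theta_0\le\min\{\theta_1,\theta_2\},\qquad|\eps_0|>1 .
\end{equation}

\begin{lemma}\label{lem:nearest}
Assume \eqref{eq:normal}. Then either $|F|\ge\Phi/64$, or $\frac34|x|\le|\eps_0y|\le\frac43|x|$ and, with absolute implied constants,
$$
|F|\gg\Phi\,|y(x-\eps_0y)|\prod_{j=1}^2\min\Bigl\{1,\Bigl|1-\frac{\eps_j}{\eps_0}\Bigr|\Bigr\}
\gg y^2|x-\eps_0y|\,|\eps_0-\eps_1|\,|\eps_0-\eps_2| .
$$
\end{lemma}

\begin{proof}
The first alternative holds if $\theta_0\ge1/4$. Suppose that $\theta_0<1/4$, and put $\omega_i=\eps_iy/x$. Whenever $\theta_i\le1/4$, we have $3/4\le|\omega_i|\le4/3$ and $|1-\omega_i|\le\frac43\theta_i$. Hence $\theta_0\ge\frac34|x-\eps_0y|/|x|$. Moreover, if $j\ne0$ and $\theta_j\le1/4$, then $|1-\eps_j/\eps_0|=|\omega_0-\omega_j|/|\omega_0|\le4\theta_j$. So $\theta_j\ge\frac14\min\{1,|1-\eps_j/\eps_0|\}$ in all cases, which proves the first estimate. The second follows from $\Phi\gg|y|\prod_{j=1}^2\max\{|\eps_0|,|\eps_j|\}$.
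\end{proof}

\begin{proposition}\label{prop:B}
Let $0<\delta<1$ be a constant. Then $|F|\ge B^{-O(1)}\Psi^{1-\delta}$. If moreover $x\ne Ty$ and $y\ne T'x$, then $|F|\ge B^{-O(1)}\Phi^{1-\delta}$.
\end{proposition}

\begin{proof}
The second assertion follows from Lemma \ref{lem:nearest} and $M\le\Psi\le\Phi$, on applying Proposition \ref{prop:roth} and \eqref{eq:separation} with $\delta/3$ in place of $\delta$. By \eqref{eq:PsiPhi} and by symmetry, it remains to prove the first assertion when $x=Ty$. In that case $\Psi\le3M|y|$, and \eqref{eq:separation} gives
$$
|F|=|y|^3\prod_{i<j}|\eps_i+\eps_j|
\ge B^{-O(1)}M^{-\delta}|y|^3\,\frac{\max_i|\eps_i|}{\min_i|\eps_i|}
\ge B^{-O(1)}M^{1-\delta}|y| .\qedhere
$$
\end{proof}

\begin{proof}[Proof of parts {\rm (iii)} and {\rm (iv)} of Theorem \ref{thm:main}]
For each fixed $n$, Proposition \ref{prop:B} with $\delta=\eta$ gives all four parts of the theorem, with a positive constant depending on $n$ and $\eta$ in place of $c_n$. Once $\kappa_1$ has been chosen, we take for $\kappa_2$ the least of these constants for $n<\kappa_1$. So only large $n$ remain to be considered.

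We apply Proposition \ref{prop:B} for variable $n$, with $\delta=\eta/3$. Let $\kappa_5\ge1$ be an effectively computable value of the constant $O(1)$. If $\log n\ge3\kappa_5/\eta$, then $B^{\kappa_5}\le n^{\kappa_5}\Psi^{\eta/3}$. This gives (iv). It also gives $|F|\ge n^{-\kappa_5}\Psi^{1-2\eta/3}$ whenever $xy\ne0$. With $\kappa_6=3\kappa_5/\eta$, we deduce that
\begin{equation}\label{eq:largePsi}
|F|\ge\Psi^{1-\eta}\qquad\text{if }\Psi\ge n^{\kappa_6}.
\end{equation}
By \eqref{eq:Mst}, the condition $\Psi\ge n^{\kappa_6}$ holds when $\max\{|s|,|t|\}\ge\frac43\kappa_6$. This proves (iii).
\end{proof}

\section{Some estimates for partial quotients}\label{sec:cf}

We now treat $\lambda_0$ as a variable $\zeta$, and $n$ as the rational function
$$
z=\zeta-\frac1\zeta-\frac1{\zeta+1}.
$$
The field $\Q(\zeta)$ is cyclic of degree $3$ over $\Q(z)$, with group generated by $\zeta\mapsto-1/(\zeta+1)$. We denote by $\deg$ the order of the pole at $\zeta=\infty$. It extends the degree of $\Q[z]$, and expansion at infinity embeds $\Q(\zeta)$ in $\Q((1/z))$.

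Let $\xi=\pm\zeta^u(\zeta+1)^v$, where $(u,v)\in\Z^2\setminus\{(0,0)\}$ and $d=u+v\ge0$. Its other conjugates,
$$
\xi_1=\pm(-1)^u\zeta^v(\zeta+1)^{-d},\qquad\xi_2=\pm(-1)^d\zeta^{-d}(\zeta+1)^u,
$$
have degrees $-u$ and $-v$. Put
$$
\Delta(\xi)=\deg\frac{(\xi-\xi_1)(\xi-\xi_2)}{\xi},\qquad
k(\xi)=\sup\bigl\{-\deg\bigl(q(q\xi-p)\bigr):\ p,q\in\Q[z],\ q\ne0\bigr\}.
$$
Thus $k(\xi)\ge1$ is the supremum of the degrees of the partial quotients of $\xi$, its polynomial part excepted.

\begin{proposition}\label{prop:cf}
If $d=0$, then $k(\xi)=1$ and $\Delta(\xi)=|v|$. If $d\ge1$, then $k(\xi)\le\Delta(\xi)$.
\end{proposition}

The involution $f^*(\zeta)=f(-1-\zeta)$ preserves degrees, sends $z$ to $-1-z$, and exchanges $u$ and $v$. So in the proof we may assume that
$$
\xi=\zeta^u(\zeta+1)^v,\qquad w:=v-u\ge0 .
$$
Then $v>0$, and $\Delta(\xi)=\deg(\xi-\xi_1)$. For $|\phi|\le2\pi/3$ put $c=2\cos(\phi/2)\in[1,2]$, so that $1+\rme^{\rmi\phi}=c\,\rme^{\rmi\phi/2}$. At both points $\zeta=\rme^{\rmi\phi}$ and $\zeta=-1-\rme^{-\rmi\phi}$ we have
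\begin{equation}\label{eq:cut}
z=-\tfrac12+\rmi r(\phi),\qquad r(\phi)=2\sin\phi+\tfrac12\tan\tfrac\phi2,\qquad r'(\phi)=(c-c^{-1})^2 .
\end{equation}
On the line $\operatorname{Re}z=-1/2$, every $q\in\Q[z]$ satisfies $q^*=\overline q$.

\begin{proof}[Proof of Proposition \ref{prop:cf} when $d=0$]
Here $\xi=(1+1/\zeta)^v$ and $\xi^*=1/\xi$, and clearly $\Delta(\xi)=v$. Suppose that $\deg(q(q\xi-p))\le-2$ for some $p$ and some $q\ne0$. Then the polynomial $pp^*-qq^*$ has negative degree, hence is zero. So $|p|=|q|$ on the line $\operatorname{Re}z=-1/2$.

Let $\Gamma$ be the path in the $\zeta$-plane which goes up the line $\operatorname{Re}\zeta=-1/2$ as far as $\rme^{-2\pi\rmi/3}$, follows the unit circle through $1$ to $\rme^{2\pi\rmi/3}$, and then continues up the line. For $\zeta=-\frac12+\rmi b$ we have $z=-\frac12+\rmi\bigl(b+2b/(b^2+\frac14)\bigr)$, and the imaginary part increases with $b$. Together with \eqref{eq:cut}, this shows that $z=-\frac12+\rmi r$ along $\Gamma$, with $r$ real and increasing.

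The rational function $q^*(q-p/\xi)\,dz/d\zeta$ is $O(\zeta^{-2})$ at infinity. Its only possible poles, $0$ and $-1$, lie to the left of $\Gamma$. Therefore
$$
\int_\Gamma\bigl(|q|^2-\overline q\,p/\xi\bigr)\,dr=0 .
$$
The real part of the integrand is at least $|q|^2(1-1/|\xi|)$. But $|\xi|=1$ on the two half-lines and $|\xi|=c^v>1$ on the open arc. This is a contradiction.
\end{proof}

From now on $d\ge1$. For $|\phi|<2\pi/3$ put
\begin{equation}\label{eq:J1}
J(\phi)=\xi(\rme^{\rmi\phi})-\xi(-1-\rme^{-\rmi\phi})
=c^v\rme^{\rmi(u+v/2)\phi}-(-1)^dc^u\rme^{-\rmi(v+u/2)\phi}.
\end{equation}
In terms of $\rho=2\pi/3-\phi$, $\alpha=w\log c$ and $\beta=3d\rho/2$, this reads
\begin{equation}\label{eq:J2}
J=2\,\rmi^{d}c^{d/2}\rme^{-\rmi w\phi/4}\sinh\frac{\alpha-\rmi\beta}2 .
\end{equation}

\begin{lemma}\label{lem:signs}
Suppose that, for some real $\vartheta$, the function $\operatorname{Re}(\rme^{\rmi\vartheta}J)$ has exactly $\nu<\infty$ zeros in $(-2\pi/3,2\pi/3)$. Then $k(\xi)\le\nu+1$.
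\end{lemma}

\begin{proof}
Let $\phi_1,\dots,\phi_l$, with $l\le\nu$, be the points where this function changes sign. Put $g(z)=\prod_j(z+\frac12-\rmi r(\phi_j))$. Suppose that $\deg(q(q\xi-p))\le-\nu-2$ with $q\ne0$. Then the differential $g\,q^*(q\xi-p)\,dz$ has no pole on the Riemann sphere other than $\zeta=0$ and $\zeta=-1$. So its integral over the boundary of the union of the discs $|\zeta|\le1$ and $|\zeta+1|\le1$ vanishes. This boundary consists of the two arcs in \eqref{eq:cut}, described for opposite directions of $\phi$. The terms involving $p$ cancel, and we are left with
$$
\int_{-2\pi/3}^{2\pi/3}|q|^2\,J(\phi)\prod_{j=1}^l\bigl(r(\phi)-r(\phi_j)\bigr)\,r'(\phi)\,d\phi=0 .
$$
After multiplication by $\rme^{\rmi\vartheta}$, the real part of the integrand has constant sign and only finitely many zeros. This is a contradiction.
\end{proof}

For $\alpha>0$ put
$$
h(\alpha)=\frac{\sinh\alpha-\alpha}{\cosh\alpha-1}=\frac d{d\alpha}\Bigl(\alpha\coth\frac\alpha2\Bigr).
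$$
The numerator of $h'$ is $\alpha\sinh\alpha-2\cosh\alpha+2>0$, so $h$ increases from $0$ to $1$. A comparison of Taylor coefficients gives $h(\alpha)\le\alpha/3$. For $w\ge1$, the mean value of $h$ on $[0,w\log2]$ is
$$
h_w=\frac{2^w+1}{2^w-1}-\frac2{w\log2}.
$$
It is positive and increases with $w$, and
\begin{equation}\label{eq:hw}
h_3>0.3,\qquad h_4>0.4,\qquad h_6>0.5 .
\end{equation}

\begin{lemma}\label{lem:variation}
Suppose that $w\ge1$, and put $\psi=\arctan(\sqrt3\,d/w)$. Then $k(\xi)\le V+1$, where
$$
V=d+\frac w3-\frac{2\psi}\pi-2h_w\min\Bigl\{d,\frac w3\Bigr\}.
$$
\end{lemma}

\begin{proof}
As $\alpha>0$, the function $J$ does not vanish. The mean number of zeros of $\operatorname{Re}(\rme^{\rmi\vartheta}J)$, for $0\le\vartheta<\pi$, is the total variation of $\arg J$ divided by $\pi$. Moreover $J(-\phi)=\overline{J(\phi)}$. By Lemma \ref{lem:signs}, it is therefore enough to show that the variation of $\arg J$ for $0<\rho\le2\pi/3$ is at most $\pi V/2$.

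By \eqref{eq:J2}, $\arg J$ differs by a constant from $w\rho/4-\chi$, where
$$
\chi=\arg\sinh\frac{\alpha+\rmi\beta}2=\frac\beta2+\arg(1-\rme^{-\alpha-\rmi\beta})
$$
and the last argument is taken in $(-\pi/2,\pi/2)$. Let primes denote derivatives with respect to $\rho$. On $[0,2\pi/3]$ the function $\alpha=w\log(2\cos(\pi/3-\rho/2))$ is concave and increases from $0$ to $w\log2$, and $\alpha'(0)=\sqrt3\,w/2$. Hence $\chi\to\psi$ as $\rho\to0$, while $\chi=\pi d/2$ at $\rho=2\pi/3$. We have
$$
\chi'=\frac{\beta'\sinh\alpha-\alpha'\sin\beta}{2(\cosh\alpha-\cos\beta)} .
$$
Concavity gives $0\le\alpha'\le\alpha/\rho$. We also have $3\sin\beta\le\beta(2+\cos\beta)$, because the derivative of $\beta-3\sin\beta/(2+\cos\beta)$ with respect to $\beta$ is a square. Since $\beta=\beta'\rho$, we get $\alpha'\sin\beta\le\beta'\alpha(2+\cos\beta)/3$. Using $h(\alpha)\le\alpha/3$, we deduce
$$
\chi'\ge\frac{\beta'}2\cdot\frac{(\sinh\alpha-\alpha)+\frac\alpha3(1-\cos\beta)}{(\cosh\alpha-1)+(1-\cos\beta)}\ge\frac{3d}4\,h(\alpha).
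$$
As $h\le1$, it follows that $\min\{\chi',w/4\}\ge\frac34\min\{d,w/3\}\,h(\alpha)$. The graph of $\alpha$ lies above its chord, so the mean value of $h(\alpha)$ for $0<\rho\le2\pi/3$ is at least $h_w$. Consequently
\begin{align*}
\int_0^{2\pi/3}\Bigl|\chi'-\frac w4\Bigr|\,d\rho
&=\int_0^{2\pi/3}\Bigl(\chi'+\frac w4-2\min\Bigl\{\chi',\frac w4\Bigr\}\Bigr)d\rho\\
&\le\frac{\pi d}2-\psi+\frac{\pi w}6-\pi h_w\min\Bigl\{d,\frac w3\Bigr\}=\frac{\pi V}2 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cf} when $d\ge1$]
Recall that $w\equiv d\pmod2$, that $\deg\xi=d$ and that $\deg\xi_1=(w-d)/2$. When Lemma \ref{lem:variation} applies, it suffices to check that $V<\Delta(\xi)$. There are four cases.

(a) Suppose $w=0$. Then $\Delta(\xi)=d$. By \eqref{eq:J2}, $J$ is a constant multiple of $c^{d/2}\sin(\beta/2)$, where $0<\beta/2<\pi d$. This function has $d-1$ zeros, and Lemma \ref{lem:signs} gives $k(\xi)\le d$.

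(b) Suppose $0<w<3d$. Then $\Delta(\xi)=d$, $\psi>\pi/6$ and
$$
3(V-d)=w(1-2h_w)-6\psi/\pi .
$$
If $w\ge4$, then $w(1-2h_w)<1$ by \eqref{eq:hw}, so $V<d$. If $w\le3$, then $d\ge w$ by parity, so $\psi\ge\pi/3$. As $w(1-2h_w)<2$, we again have $V<d$.

(c) Suppose $w=3d$. Then $u+v/2=0$, and \eqref{eq:J1} gives $\operatorname{Re}J\ge c^v-c^u>0$. So $k(\xi)=1$ by Lemma \ref{lem:signs}. Since $\xi_1/\xi=(-1)^d(1+1/\zeta)^{-3d}$, we have $\Delta(\xi)=d$ for odd $d$ and $\Delta(\xi)=d-1$ for even $d$. In both cases $\Delta(\xi)\ge1$.

(d) Suppose $w\ge3d+2$. Then $\Delta(\xi)=(w-d)/2\ge(w+1)/3$ and $V\le w/3+d(1-2h_w)$. Either $w\ge6$ or $(d,w)=(1,5)$. In both cases \eqref{eq:hw} gives $d(1-2h_w)<1/3$, so $V<\Delta(\xi)$.
\end{proof}

We now return to numbers. The substitution $\zeta=\lambda_0$ sends $z$ to $n$. For a fixed nonzero $f\in\Q(\zeta)$ and $n$ large, we have $|f(\lambda_0)|\asymp n^{\deg f}$, with effectively computable constants.

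\begin{lemma}\label{lem:special}
Fix $\xi$ as in Proposition \ref{prop:cf}, and fix $C\ge1$. If $n$ is sufficiently large, then all integers $x,y$ with $0<|y|\le n^C$ satisfy
$$
|y(x-\xi(\lambda_0)y)|\gg n^{-k(\xi)}.
$$
The constants are effectively computable in terms of $\xi$ and $C$.
\end{lemma}

\begin{proof}
Let $p_j/q_j$ $(j\ge0)$ be the convergents of $\xi$, scaled so that $p_j,q_j\in\Z[z]$, and put $R_j=q_j\xi-p_j$. The degrees of the $q_j$ increase strictly, starting from $0$. We have $\deg R_j=-\deg q_{j+1}$, and hence $\deg q_{j+1}-\deg q_j\le k(\xi)$. Moreover $p_jq_{j+1}-p_{j+1}q_j$ is a nonzero constant.

Let $j$ be the least index with $|yR_j(\lambda_0)|\le1/2$. For $n$ large we have $j\le C$, so only a bounded number of convergents are involved. We then also have $|yR_{j+1}(\lambda_0)|\le1/2$, and the minimality of $j$ gives $|y|\gg n^{\deg q_j}$. For at least one $l\in\{j,j+1\}$, the integer
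$$
xq_l(n)-yp_l(n)=q_l(n)\bigl(x-\xi(\lambda_0)y\bigr)+yR_l(\lambda_0)
$$
is nonzero. Hence $|x-\xi(\lambda_0)y|\ge1/(2|q_l(n)|)\gg n^{-\deg q_{j+1}}$, and the lemma follows.
\end{proof}

\section{Proof of the first and second parts of Theorem \ref{thm:main}}

As explained in \S\ref{sec:proof34}, we may assume that $n$ exceeds an effectively computable function of $\eta$. Let $\Theta=\max\{n,|x|,|y|\}$ if $t\ne0$, and let
$$
\Theta=\max\bigl\{n,\ |x|,\ |y|,\ (\lambda_0+1)^{|a|-1}\min\{|x|,|y|\}\bigr\}
$$
if $(s,t)=(a,0)$. We have to prove that $|F|\ge\Theta^{1-\eta}$. If $\Psi\ge n^{\kappa_6}$, then $\Psi\ge\Theta$ and this follows from \eqref{eq:largePsi}.

Suppose that $\Psi<n^{\kappa_6}$. We shall show that
\begin{equation}\label{eq:Theta}
|F|\gg\Theta,
\end{equation}
where, from now on, the implied constants are effectively computable in terms of $\eta$. Since $\Theta\ge n$, this gives $|F|\ge\Theta^{1-\eta}$ for $n$ large.

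We make the normalization \eqref{eq:normal}. If the original form was $F_{n,a}$, then $\eps_0$ is now one of the units $\lambda_i^{\pm a}$. By \eqref{eq:Mst}, $|s|$ and $|t|$ are bounded. So $\eps_0=\xi(\lambda_0)$, where $\xi=\pm\zeta^u(\zeta+1)^v$ belongs to a finite computable set. As $|\eps_0|>1$ and $n$ is large, we have $d=u+v\ge0$. One of the conjugates of $\xi$ has positive degree, so $M\gg n$ and $\Phi\ge\Psi\gg\Theta$. Hence \eqref{eq:Theta} holds in the first alternative of Lemma \ref{lem:nearest}.

In the second alternative we have $|x|\asymp n^d|y|$, and Lemmas \ref{lem:nearest} and \ref{lem:special} give
\begin{equation}\label{eq:last}
|F|\gg|y(x-\eps_0y)|\,|x|\,n^{\Delta(\xi)}\gg|x|\,n^{\Delta(\xi)-k(\xi)} .
\end{equation}

Suppose that $d\ge1$. By Proposition \ref{prop:cf}, we get $|F|\gg|x|\gg n^d|y|$. This implies \eqref{eq:Theta}, because $d=|a|$ in the case of $F_{n,a}$.

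Suppose that $d=0$. Then $\eps_0=\lambda_2^v$ with $v\ge1$, and $v=|a|$ in the case of $F_{n,a}$. By Proposition \ref{prop:cf}, we get $|F|\gg n^{v-1}|x|$. This implies \eqref{eq:Theta}, unless $v=1$ and $|x|<n/4$. In that case $|y|<n/3$, and $x+y\ne0$ because the pair is nontrivial. So $|x-\eps_0y|=|x+y+y/\lambda_0|\ge2/3$, and the first inequality in \eqref{eq:last} gives $|F|\gg n|x|$. Thus \eqref{eq:Theta} holds in all cases, and Theorem \ref{thm:main} is proved. \qed

\begin{proof}[Proof of Corollary \ref{cor:main}]
The first and the last inequality follow from parts (i) and (ii) of Theorem \ref{thm:main}, with $\eta/(1+\eta)$ in place of $\eta$. The second follows from \eqref{eq:Mst} and part (iii), with $1/3$ in place of $\eta$.
\end{proof}

\end{document}
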